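\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}

\title{Polynomial Gy\'arf\'as--Sumner conjecture for stable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the polynomial Gy\'arf\'as--Sumner conjecture for graphs that are stable in the sense of model theory, with a bound that is also polynomial in the size of the forbidden forest. This includes all algebraic graphs of bounded complexity, and answers questions of Davies and Yuditsky on intersection graphs of lines and orthogonality graphs of spheres.
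\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$, $\chi(G)$ and $\omega(G)$ for the order, chromatic number and clique number of a graph $G$, and we call $G$ \emph{$F$-free} if no induced subgraph of $G$ is isomorphic to $F$. A class is \emph{$\chi$-bounded} if $\chi$ is bounded on it by a function of $\omega$, and \emph{polynomially $\chi$-bounded} if this function can be taken to be a polynomial.

Gy\'arf\'as~\cite{Gy75} and Sumner~\cite{Su} conjectured that $F$-free graphs are $\chi$-bounded whenever $F$ is a forest. The polynomial version of their conjecture asks for a polynomial bound. The original conjecture has been verified for paths~\cite{Gy87}, subdivided stars~\cite{Sc} and trees of radius two~\cite{KP}, among others. Polynomial bounds are known in fewer cases, such as double stars~\cite{SSS3} and the five-vertex path~\cite{Ng}. For an arbitrary fixed forest and fixed clique number, Nguyen, Scott and Seymour~\cite{NSStrees} proved that $\chi(G)\le |G|^{o(1)}$, and Bierbaumer and Buci\'c~\cite{BB} recently improved this to a power of $\log|G|$.

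A second line of work keeps the forest arbitrary and restricts the host graph. R\"odl (see~\cite{GST}) proved the conjecture for $K_{s,s}$-free graphs, where Scott, Seymour and Spirkl~\cite{SSS1} later obtained polynomial bounds. Chudnovsky, Scott and Seymour~\cite{CSS} proved it for string graphs. Davies and Yuditsky~\cite{DY} proved the polynomial version for intersection graphs of axis-aligned boxes in any fixed dimension. They asked what happens in other classes that contain both large bicliques and graphs of large girth and chromatic number. Two of their candidates were intersection graphs of lines and orthogonality graphs of spheres (see~\cite{Da,DKKSW} for the constructions). More recently, Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev~\cite{ABHSZ} studied the question for set-defined classes, in which adjacency is decided by equalities between boundedly many labels. They settled it for the classes they call nearly full, and reduced the general case to a further conjecture.

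We treat lines, spheres and set-defined classes together, using one combinatorial property that they share. A \emph{ladder of order $k$} in $G$ consists of vertices $a_1,\dots,a_k,b_1,\dots,b_k$, not necessarily distinct, such that $a_i$ is adjacent to $b_j$ whenever $i<j$ and non-adjacent to $b_j$ whenever $i>j$. A graph is \emph{$k$-stable} if it has no ladder of order $k$. This is the finite form of Shelah's notion of stability~\cite{Sh,MS}. Our main result is the following.

\begin{theorem}\label{main}
For every integer $k\ge2$ there exists $c$ such that, for every forest $F$, every $k$-stable $F$-free graph $G$ satisfies
\[
\chi(G)\le \big(|F|\,\omega(G)\big)^{c}.
\]
\end{theorem}

The exponent does not depend on $F$. So, with $\delta=1/(2c)$, every $k$-stable graph $G$ either has a clique on at least $\chi(G)^\delta$ vertices, or contains \emph{every} forest on fewer than $\chi(G)^\delta$ vertices as an induced subgraph. Random graphs show that this fails without stability. The case of edgeless forests recovers the theorem of Malliaris and Shelah~\cite{MS} that $k$-stable graphs have the Erd\H{o}s--Hajnal property.

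Following Sudakov and Tomon~\cite{ST}, call a graph \emph{algebraic of complexity $(n,D,s)$} if its vertices are points of $\mathbb K^n$ for some field $\mathbb K$, and there are polynomials $P_1,\dots,P_s$ in $2n$ variables, of degree at most $D$, such that the adjacency of distinct vertices $x,y$ depends only on the set $\{i:P_i(x,y)=0\}$.

\begin{corollary}\label{algebraic}
For all positive integers $n,D,s$ there exists $c$ such that, for every forest $F$, every $F$-free algebraic graph $G$ of complexity $(n,D,s)$ satisfies $\chi(G)\le(|F|\,\omega(G))^c$. In particular, a bound of this form holds for intersection graphs of lines in $\mathbb R^d$, for orthogonality graphs of $d$-spheres, and for every set-defined class.
\end{corollary}

This answers the questions of Davies and Yuditsky on lines and spheres, with polynomial bounds. We also obtain an extension of R\"odl's theorem. The \emph{half graph} $H_s$ is the bipartite graph with sides $\{a_1,\dots,a_s\}$ and $\{b_1,\dots,b_s\}$ in which $a_ib_j$ is an edge exactly when $i\le j$. Note that $K_{s,s}$ is an induced subgraph of $H_{2s}$.

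\begin{corollary}\label{half}
For every forest $F$ and positive integer $s$, the class of graphs that are both $F$-free and $H_s$-free is $\chi$-bounded.
\end{corollary}

Interval graphs already contain arbitrarily long ladders, so Theorem~\ref{main} complements the theorem of~\cite{DY} and does not imply it.

Most arguments in this area use induction on the clique number, which tends to give exponential bounds. We use induction on a rank of vertex neighbourhoods, which is bounded in terms of $k$ alone. We show that either a random embedding produces the forest, or a colouring with polynomially many colours lowers the rank inside every colour class. The good sets and types that we use come from Malliaris and Shelah~\cite{MS}, and our rank is a finite analogue of the local ranks of stability theory~\cite{Sh}. Tree-indexed random embeddings were also used in~\cite{BB}, and our nested families of types play a role similar to the gradings in~\cite{DY}.

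Section~\ref{sec:split} collects preliminary lemmas on stable graphs. We prove Theorem~\ref{main} in Section~\ref{sec:stable} and its corollaries in Section~\ref{sec:app}. Section~\ref{sec:open} contains open problems.

\section{Splitting vertex sets}\label{sec:split}

Let $G$ be a graph. We write $N(w)$ for the set of neighbours of a vertex $w$, so $w\notin N(w)$. For $X,W\subseteq V(G)$, define the \emph{splitting depth} $\ell(X,W)$ recursively. We set $\ell(\emptyset,W)=-1$. If $X\neq\emptyset$, then $\ell(X,W)\ge0$, and for $i\ge0$ we have $\ell(X,W)\ge i+1$ if and only if some $w\in W$ satisfies
\[
\ell(X\cap N(w),W)\ge i\quad\text{and}\quad \ell(X\setminus N(w),W)\ge i.
\]
This quantity is monotone in both $X$ and $W$. We write $\ell(X)=\ell(X,V(G))$ and $\ell(G)=\ell(V(G))$. It is known as Shelah's $2$-rank, or the Littlestone dimension.

The first three lemmas are known, and we include proofs for completeness. The first is due to Hodges~\cite{Ho}; the argument follows~\cite{ALMM}.

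\begin{lemma}\label{hodges}
If $G$ is $k$-stable, then $\ell(G)\le 2^k-2$.
\end{lemma}

\begin{proof}
We first show, by induction on $i+j$, that for all $i,j\ge0$,
\begin{equation}\label{union}
\ell(X,W_1\cup W_2)\ge i+j+1\quad\text{implies}\quad \ell(X,W_1)>i\ \text{ or }\ \ell(X,W_2)>j .
\end{equation}
Choose $w\in W_1\cup W_2$ splitting $X$ into two parts $X'$ with $\ell(X',W_1\cup W_2)\ge i+j$. By symmetry assume $w\in W_1$. If $i=0$, we are done. Otherwise, by induction, each part $X'$ has $\ell(X',W_1)\ge i$ or $\ell(X',W_2)>j$. If the latter holds for some part, then $\ell(X,W_2)>j$. If not, then $w$ shows that $\ell(X,W_1)>i$. This proves~\eqref{union}.

We now show by induction on $n$ that if $\ell(X,W)\ge2^n-1$, then there is a ladder of order $n$ with all $a_i\in X$ and all $b_i\in W$. This is trivial for $n=0$. For $n\ge1$, choose $a\in X$, and let $W_1=W\cap N(a)$ and $W_2=W\setminus N(a)$. By~\eqref{union}, for some $s\in\{1,2\}$ there is a vertex $b\in W_s$ splitting $X$ into two parts $X'$ with $\ell(X',W_s)\ge2^{n-1}-1$. If $s=1$, take a ladder of order $n-1$ for $(X\setminus N(b),W_1)$ and add $a,b$ as its first pair. If $s=2$, take one for $(X\cap N(b),W_2)$ and add $a,b$ as its last pair.
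\end{proof}

Let $0<\eps<1/2$. A non-empty set $X\subseteq V(G)$ is \emph{$\eps$-good} if every $w\in V(G)$ satisfies $|X\cap N(w)|\le\eps|X|$ or $|X\setminus N(w)|\le\eps|X|$. The \emph{type} of such a set is
\[
\{w\in V(G): |X\cap N(w)|>|X|/2\}.
\]
Thus a type is itself a set of vertices. The next two lemmas are essentially from~\cite{MS}.

\begin{lemma}\label{good}
Every non-empty set $X\subseteq V(G)$ has an $\eps$-good subset of size at least $\eps^{\ell(X)}|X|$.
\end{lemma}

\begin{proof}
If $X$ is not $\eps$-good, then some vertex splits it into two parts, each of size more than $\eps|X|$. One of these has splitting depth less than $\ell(X)$, and we apply induction to that part.
\end{proof}

For non-empty $X,Y\subseteq V(G)$, let $e(X,Y)$ be the proportion of pairs $(x,y)\in X\times Y$ that are adjacent.

\begin{lemma}\label{pairs}
Let $0<\eps<1/6$, and let $X,Y$ be $\eps$-good sets of types $p,q$ respectively. Then there is $\sigma\in\{0,1\}$ such that $|X\cap q|/|X|$ and $|Y\cap p|/|Y|$ are within $2\eps$ of $\sigma$, and $e(X,Y)$ is within $3\eps$ of $\sigma$.
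\end{lemma}

\begin{proof}
Let $\alpha=|X\cap q|/|X|$ and $\beta=|Y\cap p|/|Y|$. As $X$ is $\eps$-good, for each $y\in Y$ there are at most $\eps|X|$ vertices $x\in X$ for which the statements ``$x$ is adjacent to $y$'' and ``$y\in p$'' disagree. Hence $|e(X,Y)-\beta|\le\eps$. Also, for some $x\in X$ they disagree for at most $\eps|Y|$ vertices $y\in Y$. For this $x$, the ratio $|Y\cap N(x)|/|Y|$ is within $\eps$ of $\beta$, and it is within $\eps$ of $0$ or $1$ because $Y$ is $\eps$-good. So $\beta$ is within $2\eps$ of $0$ or $1$.

By symmetry, the same conclusions hold for $\alpha$. In particular $|\alpha-\beta|\le2\eps$. Since $6\eps<1$, both are close to the same $\sigma\in\{0,1\}$.
\end{proof}

We say that $p$ and $q$ are \emph{linked} if $\sigma=1$. This relation is symmetric. For fixed $\eps$ it depends only on $p$ and $q$: the value $\sigma$ is determined by $Y$ and $p$, so not by the choice of $X$, and likewise not by the choice of $Y$.

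Next we introduce the structures that measure rank. Two sets of vertices are \emph{separated} if, for some vertex $w$, one is contained in $N(w)$ and the other is disjoint from $N(w)$. For a positive integer $b$, a \emph{$(0,b)$-frame} is a set with one vertex, and an \emph{$(r+1,b)$-frame} is a union of $b$ pairwise separated $(r,b)$-frames. An $(r,b)$-frame has exactly $b^r$ vertices. If $b\ge2$, then by induction it has splitting depth at least $r$. Dense subsets of frames contain frames.

\begin{lemma}\label{frames}
Let $X$ be an $(r,b)$-frame, let $\theta>0$, and let $Y\subseteq X$ with $|Y|\ge\theta|X|$. Then $Y$ contains an $(r,b')$-frame for every positive integer $b'\le 2^{-r}\theta b$.
\end{lemma}

\begin{proof}
This is clear for $r=0$. For $r\ge1$, write $X$ as a union of pairwise separated $(r-1,b)$-frames $X_1,\dots,X_b$. These are disjoint and have equal size, so at least $\theta b/2\ge b'$ of them satisfy $|Y\cap X_i|\ge(\theta/2)|X_i|$. By induction, each such set $Y\cap X_i$ contains an $(r-1,b')$-frame, and these frames are pairwise separated.
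\end{proof}

\section{Stable graphs}\label{sec:stable}

Call a set $U\subseteq V(G)$ \emph{$(r,b)$-thin} if there is no $v\in U$ for which $N(v)\cap U$ contains an $(r,b)$-frame. The aim of this section is to partition an $(r+1,m)$-thin set into polynomially many $(r,M)$-thin sets, where $M$ is polynomial in $m$. Theorem~\ref{main} then follows by iteration.

In the next three lemmas, we fix the following:
\begin{itemize}
\item a tree $T$ with $t$ vertices, and a $T$-free graph $G$;
\item integers $1\le r\le d$ with $\ell(G)\le d$, and an integer $m\ge\max\{2,t,\omega(G)\}$;
\item an $(r+1,m)$-thin set $U$, and the number $\eps=1/(8m^3)$.
\end{itemize}
A \emph{witness} is an $\eps$-good set $X\subseteq U$ such that every subset of $X$ of size at least $\eps|X|$ contains an $(r,m)$-frame. Such a frame has at least two vertices, so every witness satisfies $1/|X|<\eps$. Let $\cT$ be the set of types of witnesses. For $v\in U$, let
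\[
D(v)=\{p\in\cT: v\in p\}.
\]
Let $\Gamma$ be the graph on $\cT$ in which linked types are adjacent. The first lemma shows in particular that $\Gamma$ has no loops.

\begin{lemma}\label{types}
The following hold.
\begin{enumerate}
\item[(i)] $|D(v)|<m$ for every $v\in U$.
\item[(ii)] No type in $\cT$ is linked to itself, and $e(X,X)\le3\eps$ for every witness $X$.
\item[(iii)] Every vertex of $\Gamma$ has degree less than $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p_1,\dots,p_m\in D(v)$ are distinct, and let $X_i$ be a witness of type $p_i$. For each pair $\{i,j\}$, choose a vertex $w_{ij}=w_{ji}$ lying in exactly one of $p_i,p_j$. Delete from $X_i$ all vertices not adjacent to $v$. For each $j\ne i$, also delete the smaller of $X_i\cap N(w_{ij})$ and $X_i\setminus N(w_{ij})$. At least $(1-m\eps)|X_i|\ge\eps|X_i|$ vertices remain, and so they contain an $(r,m)$-frame. The $m$ frames obtained in this way are pairwise separated by the vertices $w_{ij}$. Their union is an $(r+1,m)$-frame in $N(v)\cap U$, a contradiction. This proves (i).

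For a witness $X$, Tur\'an's theorem gives $e(X,X)\le1-1/m<1-3\eps$. So (ii) follows from Lemma~\ref{pairs} with $Y=X$.

Finally, suppose that $p$ is linked to $m$ types, and let $X$ be a witness of type $p$. Each of these types misses at most $2\eps|X|$ vertices of $X$. As $2\eps m<1$, some vertex of $X$ lies in all of them, contrary to (i).
\end{proof}

We now grade the types. Let $\cT_0=\cT$. For $i\ge0$, let $\cT_{i+1}$ be the set of types $p\in\cT$ that have a witness $X$ with the following property:
\begin{center}
every $x\in X$ lies in some type of $\cT_i$ that is not linked to $p$.
\end{center}
By induction, $\cT_0\supseteq\cT_1\supseteq\cdots$. A type not linked to $p$ contains very little of $X$, so the vertices of such a witness must lead to many different types. This allows us to grow an induced tree. It is the only place where we use that $G$ is $T$-free.

\begin{lemma}\label{embed}
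$\cT_t=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $p^*\in\cT_t$. For each $1\le i\le t$ and $p\in\cT_i$, fix a witness $X_{i,p}$ of type $p$, and for each $x\in X_{i,p}$ fix a type $q_{i,p}(x)\in\cT_{i-1}$ that contains $x$ and is not linked to $p$.

Root $T$ at any vertex, so that every vertex has depth at most $t-1$. Working down from the root, we assign to each $b\in V(T)$ of depth $j$ a random vertex $\phi(b)\in U$ and a type $p_b\in\cT_{t-j-1}$ containing $\phi(b)$. Let $p=p^*$ if $b$ is the root, and otherwise let $p=p_a$, where $a$ is the parent of $b$. In either case $p\in\cT_{t-j}$. Choose $\phi(b)$ uniformly from $X_{t-j,p}$, using fresh randomness, and set $p_b=q_{t-j,p}(\phi(b))$.

A pair of distinct vertices $a,b\in V(T)$ \emph{fails} if $\phi(a)=\phi(b)$, or if exactly one of $ab\in E(T)$ and $\phi(a)\phi(b)\in E(G)$ holds. We show that each pair fails with probability at most $3m\eps$. We may assume that the depth of $b$ is at least that of $a$.

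If $a$ is the parent of $b$, then $\phi(b)$ is uniform in a witness whose type $p_a$ contains $\phi(a)$. So the pair fails with probability at most $\eps$.

If $a$ and $b$ are siblings, then, given the choices at their ancestors, $\phi(a)$ and $\phi(b)$ are independent and uniform in the same witness. They are equal with probability at most $\eps$, and adjacent with probability at most $3\eps$ by Lemma~\ref{types}(ii).

In the remaining case, $b$ has a parent $b'$ and a grandparent $b''$, and $a$ lies outside the subtree rooted at $b'$. Condition on all choices made outside this subtree. This fixes $\phi(a)$ and $p_{b''}$, while $\phi(b')$ is uniform in a witness $X$ of type $p_{b''}$. If $\phi(a)\in p_{b'}$, then $\phi(b')$ lies in a member of $D(\phi(a))$ that is not linked to $p_{b''}$, namely $p_{b'}$. There are fewer than $m$ such members, and each contains at most $2\eps|X|$ vertices of $X$ by Lemma~\ref{pairs}. Hence $\phi(a)\in p_{b'}$ with probability at most $2m\eps$. Now condition also on any value of $\phi(b')$ for which $\phi(a)\notin p_{b'}$. As $\phi(b)$ is uniform in a witness of type $p_{b'}$, it is adjacent to $\phi(a)$ with probability at most $\eps$, and equal to $\phi(a)$ with probability at most $\eps$. So the pair fails with probability at most $(2m+2)\eps\le3m\eps$.

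Since $\binom t2\cdot3m\eps\le 3/16<1$, with positive probability no pair fails. Then $\phi$ gives an induced copy of $T$ in $G$, a contradiction.
\end{proof}

The \emph{level} of a type $p\in\cT$ is the largest $i$ with $p\in\cT_i$. By Lemma~\ref{embed}, it lies in $\{0,\dots,t-1\}$. Recording the levels of all members of $D(v)$ would take too many colours. The key point of the next lemma is that two levels suffice, together with a small amount of information about the types close to a highest one.

\begin{lemma}\label{step}
Let $M=m^{8d+8}$. Then $U$ can be partitioned into at most $m^5$ sets, each of which is $(r,M)$-thin.
\end{lemma}

\begin{proof}
For each $v\in U$ with $D(v)\ne\emptyset$, choose $q_v\in D(v)$ of maximum level, and let
\begin{itemize}
\item $h(v)$ be the level of $q_v$;
\item $\Lambda(v)$ be the set of types in $D(v)$ at distance at most two from $q_v$ in $\Gamma$;
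\item $f(v)$ be the maximum level of a type in $D(v)\setminus\Lambda(v)$, or $-1$ if there is none.
\end{itemize}
If $D(v)=\emptyset$, set $h(v)=f(v)=-1$ and $\Lambda(v)=\emptyset$.

Consider the directed graph whose vertices are the subsets of $\cT$ of size less than $m$, with an edge from $A$ to $N_\Gamma(p)$ for every $p\in A$. It is well defined by Lemma~\ref{types}(iii). It has no loops, since $p\notin N_\Gamma(p)$. Every out-degree is at most $m-1$, so the underlying graph is $(2m-2)$-degenerate and has a proper colouring $\psi$ with $2m-1$ colours. By Lemma~\ref{types}(i), each $\Lambda(v)$ is one of its vertices. Give each $v\in U$ the colour
\[
\big(h(v),\,f(v),\,\psi(\Lambda(v))\big).
\]
This uses at most $(m+1)^2(2m-1)\le m^5$ colours. We claim that every colour class is $(r,M)$-thin.

Suppose not. Then some colour class contains a vertex $v$ and an $(r,M)$-frame $Z\subseteq N(v)$. By Lemma~\ref{good}, there is an $(\eps/2)$-good set $X\subseteq Z$ with $|X|\ge(\eps/2)^d|Z|$. Let $p$ be its type. Since
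\[
2^r m\,(2/\eps)^{d+1}\le 2^d m\,(16m^3)^{d+1}\le M,
\]
Lemma~\ref{frames} shows that every subset of $X$ of size at least $(\eps/2)|X|$ contains an $(r,m)$-frame. It follows that every subset of $X$ of size at least $|X|/2$, including $X$ itself, is a witness of type $p$. As $X\subseteq N(v)$, we have $p\in D(v)$. Let $i$ be the level of $p$, and note that $h(v)\ge i$.

Fewer than half of the vertices of $X$ lie in a type of $\cT_i$ not linked to $p$, for otherwise these vertices would form a witness showing that $p\in\cT_{i+1}$. Next, there are at most $1+(m-1)+(m-1)^2+(m-1)^3\le m^3$ types $q$ at distance at most three from $p$ in $\Gamma$. For each of them, Lemma~\ref{pairs} shows that all but at most $2\eps|X|$ vertices of $X$ belong to $q$ if $q$ is linked to $p$, and avoid $q$ otherwise. Since $2\eps m^3=1/4$, we can choose $x\in X$ such that
\begin{enumerate}
\item[(a)] every type in $D(x)$ of level at least $i$ is linked to $p$, and
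\item[(b)] a type at distance at most three from $p$ lies in $D(x)$ if and only if it is linked to $p$.
\end{enumerate}

We have $h(x)=h(v)\ge i$, so $q_x$ exists and is linked to $p$ by (a). Therefore the ball of radius two around $q_x$ contains $N_\Gamma(p)$ and is contained in the ball of radius three around $p$. By (b),
\[
\Lambda(x)=N_\Gamma(p).
\]
Now (a) shows that every type in $D(x)$ of level at least $i$ belongs to $\Lambda(x)$. Thus $f(x)<i$, and so $f(v)<i$. Since $p\in D(v)$ has level $i$, it follows that $p\in\Lambda(v)$. But then there is a directed edge from $\Lambda(v)$ to $N_\Gamma(p)=\Lambda(x)$, although $\psi(\Lambda(v))=\psi(\Lambda(x))$. This contradiction proves the claim.
\end{proof}

It remains to iterate. Here is the resulting quantitative form of Theorem~\ref{main}.

\begin{theorem}\label{explicit}
Let $T$ be a tree, let $d$ be a positive integer, and let $G$ be a $T$-free graph with $\ell(G)\le d$. For every integer $m\ge\max\{2,|T|,\omega(G)\}$, we have
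\[
\chi(G)\le m^{2(8d+8)^d}.
\]
\end{theorem}

\begin{proof}
If two vertices have the same neighbourhood, then deleting one of them preserves both the hypotheses and the chromatic number. So we may assume that all neighbourhoods are distinct. Then any $b$ vertices form a $(1,b)$-frame, and so a $(1,b)$-thin set induces a graph of maximum degree less than $b$.

Let $a=8d+8$, and let $m_r=m^{a^{d-r}}$ for $0\le r\le d$. Since $\ell(G)\le d$, the set $V(G)$ is $(d+1,m_d)$-thin. For $r=d,d-1,\dots,1$ in turn, use Lemma~\ref{step} to partition each of the current $(r+1,m_r)$-thin sets into at most $m_r^5$ sets that are $(r,m_{r-1})$-thin. The final sets are $(1,m_0)$-thin, and hence $m_0$-colourable. Therefore
\[
\chi(G)\le m_0\prod_{r=1}^d m_r^5=m^{a^d+5(1+a+\cdots+a^{d-1})}\le m^{2a^d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $|F|\ge2$ and $\omega(G)\ge2$. Form a tree $T$ from $F$ by adding one vertex with exactly one neighbour in each component. Then $G$ is $T$-free. By Lemma~\ref{hodges}, we may apply Theorem~\ref{explicit} with $d=2^k-2$ and $m=|F|\,\omega(G)$.
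\end{proof}

\section{Lines, spheres and half graphs}\label{sec:app}

The stability of algebraic graphs is a standard fact, and follows from a short rank argument.

\begin{proof}[Proof of Corollary~\ref{algebraic}]
Let $G$ be algebraic of complexity $(n,D,s)$. Add the polynomials $x_1-y_1,\dots,x_n-y_n$ to the defining list. Then the set of polynomials vanishing at $(x,y)$, which we call its \emph{pattern}, determines adjacency even when $x=y$. Let $N=\binom{n+D}{n}+1$.

Suppose that $G$ has a ladder whose order is sufficiently large in terms of $n,D,s$. By Ramsey's theorem, it has a ladder of order $2N$ in which all pairs $(a_i,b_j)$ with $i<j$ have one pattern, and all pairs with $i>j$ have another. These patterns differ, so some polynomial $P$ in the list vanishes on exactly one of these two families of pairs. Hence one of the $N\times N$ matrices
\[
\big(P(a_{2i-1},b_{2j})\big)_{i,j}\qquad\text{and}\qquad\big(P(a_{2i},b_{2j-1})\big)_{i,j}
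\]
is triangular with non-zero diagonal. However, $P(x,y)$ is a sum of at most $N-1$ terms, each a monomial in $x$ times a polynomial in $y$. So both matrices have rank less than $N$, a contradiction. Thus $G$ is $k$-stable for some $k=k(n,D,s)$, and Theorem~\ref{main} applies.

It remains to check the three examples. Represent a line in $\mathbb R^d$ by one of its points $z$ and a direction vector $u$. The lines $(z,u)$ and $(z',u')$ meet if and only if the matrices with columns $(u,u')$ and $(u,u',z-z')$ have the same rank. This is determined by which of their minors vanish. Two spheres with centres $z,z'$ and radii $\rho,\rho'$ are orthogonal if and only if $\|z-z'\|^2=\rho^2+\rho'^2$. Finally, in a set-defined class, each vertex carries a tuple of integer labels of fixed length, and adjacency depends only on which labels are equal. After appending one coordinate to make the tuples distinct, this is an algebraic description by linear polynomials.
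\end{proof}

\begin{proof}[Proof of Corollary~\ref{half}]
Let $G$ be $F$-free and $H_s$-free, and suppose that it has a ladder of order $2n$. Put $a'_i=a_{2i-1}$ and $b'_i=b_{2i}$, so that $a'_i$ is adjacent to $b'_j$ exactly when $i\le j$. In particular, the $a'_i$ are distinct, and so are the $b'_i$. If $n$ is large in terms of $s$ and $\omega(G)$, two applications of Ramsey's theorem give a set $I$ of $s$ indices such that $\{a'_i:i\in I\}$ and $\{b'_i:i\in I\}$ are independent sets. They are disjoint, since each vertex of the second has a neighbour in the first. So they induce $H_s$, a contradiction. Hence $G$ is $k$-stable for some $k$ depending only on $s$ and $\omega(G)$, and Theorem~\ref{main} bounds $\chi(G)$.
\end{proof}

\section{Open problems}\label{sec:open}

Our proof does not answer the questions in~\cite{DY} about segments, Hasse diagrams or disjointness graphs of strings, since these classes contain arbitrarily long ladders. It also does not address their conjecture that box intersection graphs are Pollyanna.

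Stable graphs and intersection graphs of boxes or segments in a fixed dimension all have bounded VC-dimension. Nguyen, Scott and Seymour~\cite{NSSvc} extended the Erd\H{o}s--Hajnal property from stable graphs to this setting, which suggests the following common generalisation of Theorem~\ref{main} and the theorem of Davies and Yuditsky.

\begin{problem}
For every forest $F$ and integer $d$, are the $F$-free graphs of VC-dimension at most $d$ polynomially $\chi$-bounded?
\end{problem}

In Corollary~\ref{half}, the parameter $k$ grows with the clique number, so the bound we obtain is far from polynomial. A positive answer to the next question would extend the theorem of Scott, Seymour and Spirkl~\cite{SSS1}.

\begin{problem}
For every forest $F$ and integer $s$, are the graphs that are both $F$-free and $H_s$-free polynomially $\chi$-bounded?
\end{problem}

Finally, our exponent is doubly exponential in $k$. In the other direction, with high probability the random graph $G(n,1/2)$ has no clique, independent set or balanced biclique on more than $O(\log n)$ vertices. It is therefore $O(\log n)$-stable and has chromatic number $\Omega(n/\log n)$. Taking $F$ edgeless shows that the exponent must be $\Omega(k/\log k)$.

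\begin{problem}
Can the exponent in Theorem~\ref{main} be taken to be polynomial in $k$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABHSZ} S.~Adenwalla, S.~Braunfeld, T.~Hons, J.~Sylvester and V.~Zamaraev, \emph{Set-defined graph classes: $\chi$-boundedness meets tropical algebra}, arXiv:2607.23754.

\bibitem{ALMM} N.~Alon, R.~Livni, M.~Malliaris and S.~Moran, \emph{Private PAC learning implies finite Littlestone dimension}, Proc. 51st ACM Symposium on Theory of Computing, 2019.

\bibitem{BB} M.~Bierbaumer and M.~Buci\'c, \emph{Polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture}, arXiv:2611.06699.

\bibitem{CSS} M.~Chudnovsky, A.~Scott and P.~Seymour, \emph{Induced subgraphs of graphs with large chromatic number. V. Chandeliers and strings}, J. Combin. Theory Ser. B \textbf{150} (2021).

\bibitem{Da} J.~Davies, \emph{Box and segment intersection graphs with large girth and chromatic number}, Advances in Combinatorics (2021), arXiv:2011.14174.

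\bibitem{DKKSW} J.~Davies, C.~Keller, L.~Kleist, S.~Smorodinsky and B.~Walczak, \emph{A solution to Ringel's circle problem}, Proc. 38th International Symposium on Computational Geometry, 2022.

\bibitem{DY} J.~Davies and Y.~Yuditsky, \emph{Polynomial Gy\'arf\'as--Sumner conjecture for graphs of bounded boxicity}, Innov. Graph Theory \textbf{3} (2026), 37--48.

\bibitem{Gy75} A.~Gy\'arf\'as, \emph{On Ramsey covering-numbers}, Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai \textbf{10} (1975), 801--816.

\bibitem{Gy87} A.~Gy\'arf\'as, \emph{Problems from the world surrounding perfect graphs}, Zastos. Mat. \textbf{19} (1987), 413--441.

\bibitem{GST} A.~Gy\'arf\'as, E.~Szemer\'edi and Zs.~Tuza, \emph{Induced subtrees in graphs of large chromatic number}, Discrete Math. \textbf{30} (1980).

\bibitem{Ho} W.~Hodges, \emph{Encoding orders and trees in binary relations}, Mathematika \textbf{28} (1981), 67--71.

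\bibitem{KP} H.~A. Kierstead and S.~G. Penrice, \emph{Radius two trees specify $\chi$-bounded classes}, J. Graph Theory \textbf{18} (1994), 119--129.

\bibitem{MS} M.~Malliaris and S.~Shelah, \emph{Regularity lemmas for stable graphs}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1551--1585.

\bibitem{Ng} T.~H. Nguyen, \emph{Polynomial $\chi$-boundedness for excluding $P_5$}, arXiv:2512.24907.

\bibitem{NSSvc} T.~Nguyen, A.~Scott and P.~Seymour, \emph{Induced subgraph density. VI. Bounded VC-dimension}, arXiv:2312.15572.

\bibitem{NSStrees} T.~Nguyen, A.~Scott and P.~Seymour, \emph{Trees and near-linear stable sets}, preprint, 2024.

\bibitem{Sc} A.~Scott, \emph{Induced trees in graphs of large chromatic number}, J. Graph Theory \textbf{24} (1997), 297--311.

\bibitem{SSS1} A.~Scott, P.~Seymour and S.~Spirkl, \emph{Polynomial bounds for chromatic number. I. Excluding a biclique and an induced tree}, J. Graph Theory \textbf{102} (2023).

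\bibitem{SSS3} A.~Scott, P.~Seymour and S.~Spirkl, \emph{Polynomial bounds for chromatic number. III. Excluding a double star}, J. Graph Theory \textbf{101} (2022).

\bibitem{Sh} S.~Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, 2nd ed., North-Holland, 1990.

\bibitem{ST} B.~Sudakov and I.~Tomon, \emph{Ramsey properties of algebraic graphs and hypergraphs}, arXiv:2103.05618.

\bibitem{Su} D.~P. Sumner, \emph{Subtrees of a graph and chromatic number}, The Theory and Applications of Graphs, Wiley, 1981, 557--576.

\end{thebibliography}

\end{document}
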